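\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\law}{\overset{\mathrm{law}}{\longrightarrow}}
\newcommand{\qed}{\hfill$\square$\medskip}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE\bfseries Polynomial functionals of random hazard rates:\\[3pt]
necessary and sufficient conditions\\[3pt] for asymptotic normality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Abstract.} Kernel mixtures of completely random measures are standard priors for hazard rates. Peccati and Pr\"unster gave sufficient conditions for the asymptotic normality of the path--second moment and the path--variance of such a mixture. We give explicit conditions that are necessary and sufficient, for an arbitrary normalization and with no moment assumption. For standardized path--moments of any order, the central limit theorem is equivalent to a single Lindeberg condition. More generally, we characterize normal convergence in any finite sum of Poisson chaoses, without the uniform integrability of fourth powers required by earlier converse results. The proofs rest on a rigidity property: a limit in law of Poisson polynomials of bounded degree is Gaussian as soon as its tails are lighter than Poissonian. As applications, we find all homogeneous mixing measures that give a central limit theorem for several common kernels.

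\smallskip
{\bf Keywords}: Bayesian nonparametrics; Central limit theorem; Decoupling; Lindeberg condition; Path--variance; Poisson chaos; Random hazard rate.

\smallskip
{\bf AMS classifications}: 60F05; 60G57; 62G20.
\end{quote}

\section{Introduction}

Since Dykstra and Laud (1981) and Lo and Weng (1989), a prior on a lifetime distribution has often been specified through a random hazard rate
\begin{equation}\label{haz}
h(t)=\int_{\mathbb X}k(t,x)\,\mu(\dd x),
\end{equation}
where $k\ge0$ is a kernel and $\mu$ is a completely random measure (CRM). The size and the oscillation of $h$ over a long period are summarized by the \textsl{path--moments} and the \textsl{path--variance}
\[
M_{p,T}=\frac1T\int_0^Th(t)^p\,\dd t\quad(p=1,2,\dots),\qquad V_T=M_{2,T}-M_{1,T}^2 .
\]
If $F_T$ is one of these functionals, one wants to know whether a central limit theorem (CLT)
\begin{equation}\label{clt}
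C_TF_T-\tau_T\law\mathscr N(0,\sigma^2),\qquad T\to\infty,
\end{equation}
holds for some constants $C_T>0$ and $\tau_T$. Peccati and Pr\"unster (2006) raised this question and gave sufficient conditions for $M_{1,T}$, $M_{2,T}$ and $V_T$. Their Theorem 2, on $M_{2,T}$, has six asymptotic conditions, and their Theorem 3, on $V_T$, adds further ones. De Blasi, Peccati and Pr\"unster (2009) obtained posterior versions.

These results rely on the CLT for double Poisson integrals of Peccati and Taqqu (2008), which has since been greatly extended. Sufficient contraction conditions in every order are due to Peccati, Sol\'e, Taqqu and Utzet (2010) and Peccati and Zheng (2010). D\"obler and Peccati (2018a) proved the fourth moment theorem in a fixed Poisson chaos. D\"obler, Vidotto and Zheng (2018) and Zheng (2026) removed its regularity assumptions, and Milesis and Zheng (2026) compared Poisson and Gaussian integrals under a fourth order condition of Lindeberg type. Trauthwein (2022) gave sufficient conditions involving moments of order only slightly above two.

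Much less is known about necessity. Lachi\`eze-Rey and Peccati (2013, Problem 1.2) asked for conditions on the kernels of a finite sum of multiple integrals that imply a CLT, and asked when they are necessary. They obtained a converse for kernels of constant sign; for a single chaos, see D\"obler and Peccati (2018b). These converses assume that the fourth powers of the variables are uniformly integrable, as do all general converses of order at least two that we know of. The assumption cannot simply be dropped, because a change on an event of vanishing probability can destroy the fourth moment and leave the CLT intact.

We obtain conditions that are necessary and sufficient without such a proviso. Theorem \ref{T1} decides \eqref{clt} for every quadratic functional, including $M_{2,T}$ and $V_T$, even if it has no finite moment. Theorem \ref{T2} is a Lindeberg--Feller theorem for finite sums of Poisson chaoses with arbitrary square integrable kernels. It settles the qualitative part of the problem just quoted, and shows that three of the six conditions of Peccati and Pr\"unster are superfluous. Theorem \ref{T3} describes Gaussian limits in every degree without moments.

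Our main contribution is necessity. Sufficiency is deduced by truncation from Peccati and Zheng (2010), and for quadratic forms sufficient conditions of a similar kind go back to de Jong (1987). The necessity proof borrows several known tools: polarization and decoupling (de la Pe\~na and Gin\'e, 1999), recursive truncation of kernels in the spirit of Kallenberg and Szulga (1989) and Lata\l a and Zinn (2000), and a lower moment bound modeled on the Gaussian one in Lata\l a (2006). Its starting point is the classical fact that a non--Gaussian infinitely divisible law has at least Poissonian tails (Sato, 1999, Section 26). Herry, Malicet and Poly (2024) describe the limit laws of polynomials in i.i.d.\ variables with all moments finite, a setting in which rare large jumps play no role.

Section 2 fixes the notation and Section 3 states the results. Section 4 treats specific models. The proofs of the theorems are in Section 5, and Section 6 lists what remains open.

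\section{Basic concepts and notations}

Let $\mathbb X$ be a Polish space and $Z=\mathbb R^+\times\mathbb X$. Let $N$ be a Poisson random measure on $Z$ with $\sigma$--finite non--atomic intensity $\nu$, and put $\mu(B)=\int_{\mathbb R^+\times B}s\,N(\dd s,\dd x)$. For $z=(s,x)$ write $k_z(t)=sk(t,x)$, so that $h(t)=\int k_z(t)N(\dd z)$. When we discuss $M_{p,T}$ (or $V_T$, with $p=2$), our only standing assumption is
\begin{equation}\label{H}
M_{p,T}<\infty\quad\text{a.s., for every }T>0.\tag{H}
\end{equation}
Statements that do not mention $h$ make no use of the product form of $Z$.

Let $N^{(q)}(u)$ be the sum of $u$ over ordered $q$--tuples of distinct atoms of $N$. A \textsl{$U$--statistic of degree at most $d$} is a variable
\begin{equation}\label{U}
F=u_0+\sum_{q=1}^dN^{(q)}(u_q),
\end{equation}
where $u_0$ is a constant, the $u_q$ are real, measurable and symmetric, and the sums converge absolutely a.s. We call $u_d$ the \textsl{top kernel}. Expanding $h^p$ shows that $M_{p,T}$ is a $U$--statistic of degree at most $p$ with nonnegative kernels.

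Let $\mathscr P_d$ be the closure in probability of the variables \eqref{U}. A kernel is \textsl{local} if it vanishes outside $S^q$ for some $S$ with $\nu(S)<\infty$. By absolute convergence, the $U$--statistics with local kernels are dense in $\mathscr P_d$.

We use the following standard facts (Last and Penrose, 2018). For $\phi\ge0$, $N(\phi)<\infty$ a.s.\ implies $\int(\phi\wedge1)\dd\nu<\infty$. The multiple Wiener--It\^o integrals $I_q(f)$ with respect to $N-\nu$, for $f$ in the space $L^2_s(\nu^q)$ of symmetric square integrable kernels, are orthogonal for different $q$, and $\E I_q(f)^2=q!\|f\|^2$. Here $\|\cdot\|$ is the $L^2$ norm. If $f$ is bounded and local, $I_q(f)$ is a $U$--statistic with local kernels and top kernel $f$. Hence $\mathscr P_d$ contains all integrals of order at most $d$. With $D_zF=F(N+\delta_z)-F(N)$, one has $D_zI_q(f)=qI_{q-1}(f(z,\cdot))$. Every square integrable $F=F(N)$ satisfies
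\begin{equation}\label{LP}
F=\E F+\sum_{q\ge1}I_q\Big(\frac{\E D^qF}{q!}\Big),\qquad \Var F\le\E\int(D_zF)^2\nu(\dd z).
\end{equation}

\subsection{Further notation}

For $f\in L^2_s(\nu^q)$ and $1\le j\le q$, define the \textsl{section norms}
\[
f^{[j]}(z)=\|f(z,\cdot)\|_{L^2(\nu^{q-j})}\quad(z\in Z^j),\qquad f^{[q]}=|f|.
\]
The contraction $f\star_r^lf$ is obtained from $f\otimes f$ by identifying $r$ variables of the two factors and integrating out $l$ of these. For $1\le r<q$, let $\|f\|_{(r)}$ be the norm of the integral operator $L^2(\nu^r)\to L^2(\nu^{q-r})$ with kernel $f$. Then $\|f\|_{(r)}\le\|f\|$, and
\begin{equation}\label{op}
\|f\star_r^rf\|\le\|f\|_{(r)}\|f\|,\qquad
\|f\|_{(r)}^2\le\sup_z\int|f(z,\cdot)|\,\dd\nu^{q-r}\;\sup_y\int|f(\cdot,y)|\,\dd\nu^r ,
\end{equation}
the second inequality being Schur's test. For $J\subset\{1,\dots,q\}$ we write $z_J=(z_i)_{i\in J}$.

A sequence $(f_n)$ in $L^2_s(\nu^q)$ is called \textsl{regular} if it is bounded in norm and
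\begin{align}
&\int\big(f_n^{[j]}\big)^2\,\I\{f_n^{[j]}>\eps\}\,\dd\nu^j\to0&&\text{for all }\eps>0,\ 1\le j\le q,\tag{L}\label{L}\\
&\|f_n\star_r^rf_n\|\to0&&\text{for all }1\le r<q.\tag{C}\label{C}
\end{align}
Condition \eqref{C} is the one that governs the Gaussian chaos (Nualart and Peccati, 2005). Regularity is preserved by perturbations that tend to zero in $L^2$. This follows from $\|f\star_r^rf-g\star_r^rg\|\le\|f-g\|(\|f\|+\|g\|)$, from $\|f^{[j]}-g^{[j]}\|\le\|f-g\|$, and from $a^2\I\{a>\eps\}\le4b^2\I\{b>\eps/2\}+4(a-b)^2$ for $a,b\ge0$.

Constants count as Gaussian variables. The letters $c,c'$ denote positive constants that may change from line to line.

\section{Main results: exact conditions for the CLT}

We begin with $U$--statistics of degree two,
\[
Q_T=N(u_T)+N^{(2)}(w_T).
\]
For $Q_T=C_TM_{2,T}$ and $Q_T=C_TV_T$ one has $u_T(z)=w_T(z,z)$ and, respectively,
\[
w_T(z,y)=\frac{C_T}T\int_0^Tk_zk_y\,\dd t,\qquad
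w_T(z,y)=\frac{C_T}T\int_0^Tk_zk_y\,\dd t-\frac{C_T}{T^2}\int_0^Tk_z\,\dd t\int_0^Tk_y\,\dd t .
\]
Define
\begin{align*}
a_T(z)&=\int\big(w_T(z,y)^2\wedge1\big)\,\nu(\dd y),& A_T&=\{a_T\le1\},\\
\bar w_T&=w_T\,\I\{|w_T|\le1\}\,\I_{A_T^2},\\
v_T(z)&=u_T(z)+2\int\bar w_T(z,y)\,\nu(\dd y),&\bar v_T&=v_T\,\I\{|v_T|\le1\}.
\end{align*}
The integral in $v_T$ converges absolutely for a.e.\ $z$, because $N(|w_T(z,\cdot)|)<\infty$ a.s.\ for a.e.\ $z$ by Mecke's formula.

\begin{theorem}\label{T1}
\textnormal{(A)} Let $\sigma\ge0$. There exist constants $\tau_T$ such that $Q_T-\tau_T\law\mathscr N(0,\sigma^2)$ if and only if, as $T\to\infty$,
\begin{enumerate}
\item[$1.$] $\nu\{a_T>\eps\}+\nu\{|v_T|>\eps\}+\nu^2\big(A_T^2\cap\{|w_T|>\eps\}\big)\to0$ for every $\eps>0$;
\item[$2.$] $\|\bar w_T\star_1^1\bar w_T\|\to0$;
\item[$3.$] $\|\bar v_T\|^2+2\|\bar w_T\|^2\to\sigma^2$.
\end{enumerate}
One can then take for $\tau_T$ a median of $Q_T$.

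\textnormal{(B)} Suppose that $u_T\ge0$ and $0\le w_T(z,y)\le\sqrt{u_T(z)u_T(y)}$, as is the case for $Q_T=C_TM_{2,T}$. Then Conditions $1$ and $2$ can be replaced by
\begin{enumerate}
\item[$1'.$] $\nu(A_T^c)+\nu\{v_T>\eps\}\to0$ for every $\eps>0$.
\end{enumerate}
\end{theorem}

If the functional is standardized by its mean and variance, no truncation is needed and the criterion is explicit in every degree.

\begin{theorem}\label{T2}
\textnormal{(A)} Fix $d\ge1$, and let $F_n=\sum_{q=1}^dI_q(f_{n,q})$ with $f_{n,q}\in L^2_s(\nu^q)$ and $\E F_n^2=1$. Then $F_n\law\mathscr N(0,1)$ if and only if $(f_{n,q})_n$ satisfies \eqref{L} and \eqref{C} for every $q\le d$.

\textnormal{(B)} Fix $p\ge1$, suppose that $0<\Var M_{p,T}<\infty$, and put
\[
\psi_T(z)=\frac1T\int_0^T\E\big[(h(t)+k_z(t))^p-h(t)^p\big]\dd t .
\]
Then $\|\psi_T\|^2\le\Var M_{p,T}\le c_p\|\psi_T\|^2$, where $c_p$ depends only on $p$. Moreover, $(M_{p,T}-\E M_{p,T})/\sqrt{\Var M_{p,T}}\law\mathscr N(0,1)$ if and only if
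\begin{equation}\label{Lind}
\frac1{\|\psi_T\|^2}\int\psi_T^2\,\I\{\psi_T>\eps\|\psi_T\|\}\,\dd\nu\to0\qquad\text{for every }\eps>0.
\end{equation}
This remains true if $k_z(t)$ is any nonnegative measurable function of $(z,t)$, possibly depending on $T$.
\end{theorem}

\textsc{Remark.} Thus a standardized path--moment is asymptotically standard normal exactly when its standardized linear part $I_1(\psi_T)/\|\psi_T\|$ is, even if the higher chaoses carry a fixed share of the variance. For $p=2$, $\psi_T$ is the kernel $k_T^{(2)}+2k_T^{(3)}$ of Peccati and Pr\"unster (2006). Conditions 5 and 6 of their Theorem 2 imply \eqref{Lind}, and their Condition 1 then identifies the limiting variance. Their Conditions 2, 3 and 4, which include both contraction conditions, can be deleted.

\begin{theorem}\label{T3}
Fix $d\ge1$ and let $F_n\in\mathscr P_d$. No moments are assumed.

\textnormal{(A)} $F_n\law\mathscr N(0,\sigma^2)$ if and only if there are regular sequences $(g_{n,q})_n$, $1\le q\le d$, such that $\sum_qq!\|g_{n,q}\|^2\to\sigma^2$ and $F_n-\sum_qI_q(g_{n,q})\to0$ in probability.

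\textnormal{(B)} If $F_n\law X$ and $-\log\PP(|X|>x)/(x\log x)\to\infty$ as $x\to\infty$, then $X$ is Gaussian.

\textnormal{(C)} If each of finitely many sequences in $\mathscr P_d$ converges in law to a Gaussian variable, then every limit point of their joint laws is Gaussian.
\end{theorem}

\textsc{Remark.} Multiples of a Poisson variable show that the limit $\infty$ in (B) cannot be replaced by any finite constant. Part (C) is a moment--free form of the principle of Peccati and Tudor (2005), whose Poisson version under fourth moment conditions is due to D\"obler, Vidotto and Zheng (2018). Parts (B) and (C) fail for polynomials in independent random signs $\epsilon_i$: consider $\epsilon_0$, and the pair $(S_n,\epsilon_0S_n)$ with $S_n=n^{-1/2}\sum_{i=1}^n\epsilon_i$.

\section{Applications}

Let $\mathbb X=\mathbb R^+$ and $\nu(\dd s,\dd x)=\rho(\dd s)\dd x$, where $\rho$ is a nonzero measure on $(0,\infty)$ with $\int(s\wedge1)\rho(\dd s)<\infty$. Put
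\[
\bar\rho(r)=\rho((r,\infty)),\qquad K_j(r)=\int_{(0,r]}s^j\rho(\dd s).
\]
We say that $F_T$ \textsl{obeys a CLT} if \eqref{clt} holds with $\sigma=1$ for some $C_T$ and $\tau_T$. A superscript $\langle r\rangle$ means that the jumps $s>r$ have been deleted, that is, $k_z$ is replaced by $k_z\I\{s\le r\}$. For the kernels below, only $x\le T+O(1)$ matters on $[0,T]$. Therefore \eqref{H} holds, $M_{p,T}^{\langle r\rangle}$ has all moments, and
\begin{equation}\label{del}
T\bar\rho(r_T)\to0\quad\Longrightarrow\quad\PP\big(M_{p,T}\ne M_{p,T}^{\langle r_T\rangle}\big)\to0 .
\end{equation}
The following lemma restates a classical fact about domains of attraction.

\begin{lemma}\label{sv}
For $\ell\ge2$ the following are equivalent:
\begin{itemize}
\item[\textnormal{(i)}] $K_\ell$ is slowly varying at infinity;
\item[\textnormal{(ii)}] there are $r_T\to\infty$ with $T\bar\rho(r_T)\to0$ and $Tr_T^{-\ell}K_\ell(r_T)\to\infty$;
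\item[\textnormal{(iii)}] there are $r_T>0$ with $T\bar\rho(r_T)\to0$ and $\liminf Tr_T^{-\ell}K_\ell(r_T)>0$.
\end{itemize}
\end{lemma}

\textsc{Proof.} The function $\Phi(r)=\int((s/r)^\ell\wedge1)\rho(\dd s)=r^{-\ell}K_\ell(r)+\bar\rho(r)$ is positive, continuous, and decreases to $0$. By Feller (1971, Section VIII.9), (i) is equivalent to $\bar\rho/\Phi\to0$. Under (i), a solution of $T\Phi(r_T)=L$ satisfies $r_T\to\infty$ and $T\bar\rho(r_T)\to0$ for each fixed $L$. Letting $L$ grow slowly gives (ii), which implies (iii).

Assume (iii). We may suppose that $\rho$ has unbounded support. Given $\delta>0$ and a large $r$, take $T=\delta/\bar\rho(r)$. Then $\bar\rho(r_T)<\bar\rho(r)$, so $r<r_T$ and $T\Phi(r)\ge T\Phi(r_T)\ge c$, with $c$ independent of $\delta$. Thus $\bar\rho(r)/\Phi(r)\le\delta/c$. \qed

\subsection{Rectangular and Ornstein--Uhlenbeck kernels}

Let $k(t,x)=\kappa(t-x)$, where $\kappa\ge0$ is bounded, integrable, not a.e.\ zero, and vanishes on a half--line $(-\infty,-x_0)$. This covers the rectangular kernel ($\kappa$ the indicator of an interval) and the Ornstein--Uhlenbeck kernel ($\kappa$ a one--sided exponential).

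\begin{proposition}
$M_{p,T}$ obeys a CLT if and only if $K_{2p}$ is slowly varying at infinity.
\end{proposition}

For $p=2$, the theorem of Peccati and Pr\"unster needs $\int s^6\rho(\dd s)<\infty$, and a fourth moment criterion needs $\int s^8\rho(\dd s)<\infty$. The exact condition allows $\rho(\dd s)=s^{-5}\I\{s>1\}\dd s$, for which $M_{2,T}$ has infinite variance.

\smallskip
\textsc{Proof.} Fix $L$ with $c_0=\int_{-L}^L\kappa^p>0$. Let $r$ and $T$ be large, and put $U=K_{2p}(r)$. H\"older's inequality on $(1,r]$ gives $K_j(r)\le cU^{j/(2p)}$ for $1\le j\le2p$. The $j$th cumulant of $h^{\langle r\rangle}(t)$ is at most $cK_j(r)$, so $\E h^{\langle r\rangle}(t)^j\le cU^{j/(2p)}$. Hence, for $s\le r$,
\[
\frac{c_0s^p}T\,\I\{L\le x\le T-L\}\le\psi_T^{\langle r\rangle}(s,x)\le\frac cT\sum_{j=1}^ps^jU^{(p-j)/(2p)}\,\I\{x\le T+x_0\}.
\]
It follows that
\begin{equation}\label{est}
c'U/T\le\|\psi_T^{\langle r\rangle}\|^2\le cU/T,\qquad\sup\psi_T^{\langle r\rangle}\le c(r^p+U^{1/2})/T .
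\end{equation}
If $K_{2p}$ is slowly varying, take $r=r_T$ from Lemma \ref{sv}(ii). Then $\sup\psi_T^{\langle r\rangle}/\|\psi_T^{\langle r\rangle}\|\to0$, and Theorem \ref{T2}(B) and \eqref{del} give the CLT.

Conversely, let $X_T=C_TM_{p,T}-\tau_T\law\mathscr N(0,1)$ and put $r_T=(T/C_T)^{1/p}$. Each atom in $(r_T,\infty)\times[L,T-L]$ increases $X_T$ by at least $c_0$. Suppose that, along a sequence of values of $T$, this set contains a subset $E$ of fixed measure $\delta>0$. Let $X_T'$ be $X_T$ computed without the atoms in $E$; it is independent of $N(E)$. For a large fixed $y$ we have $\PP(X_T'<-y)\le e^\delta\PP(X_T<-y)\le1/2$. Hence
\[
\PP(X_T\ge c_0m-y)\ge\tfrac12e^{-\delta}\delta^m/m!\qquad\text{for all }m\ge1,
\]
which is incompatible with a Gaussian limit. As $\nu$ is non--atomic, we conclude that $T\bar\rho(r_T)\to0$.

We may suppose that $\rho$ has unbounded support, so that $r_T\to\infty$. By \eqref{del} and the lower semicontinuity of the variance under convergence in law, $\liminf C_T^2\Var M_{p,T}^{\langle r_T\rangle}\ge1$. By \eqref{est} and Theorem \ref{T2}(B), this gives Lemma \ref{sv}(iii) with $\ell=2p$. \qed

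\subsection{The Dykstra--Laud kernel}

Let $k(t,x)=\I\{x\le t\}$. Peccati and Pr\"unster observe that their conditions fail for this kernel. When $K_2$ is bounded, a CLT can be read off Donsker's theorem. The exact threshold is the following.

\begin{proposition}
$M_{2,T}$ obeys a CLT if and only if $K_2$ is slowly varying at infinity.
\end{proposition}

\textsc{Proof.} Here $w_T=C_Tss'(1-(x\vee x')/T)_+$ and
\[
\psi_T^{\langle r\rangle}(s,x)=\big[s^2(1-x/T)+sTK_1(r)(1-x^2/T^2)\big]\,\I\{s\le r,\ x\le T\}.
\]
If $K_2$ is slowly varying, take $r=r_T$ from Lemma \ref{sv}(ii). Since $K_2(r)\le rK_1(r)$, we have $r=o(TK_1(r))$. So $(\sup\psi_T^{\langle r\rangle})^2/\|\psi_T^{\langle r\rangle}\|^2\le cr^2/(TK_2(r))\to0$, and the CLT follows as before.

Conversely, assume the CLT and put $b=C_T^{-1/2}$ and $r=b^2/(b+TK_1(b))\le b$. Condition $1'$ and $v_T\ge u_T$ give $T\bar\rho(b/2)\to0$. By \eqref{del}, Condition $1'$ then also holds for $C_TM_{2,T}^{\langle b\rangle}$, to which $w_T\le1$, $A_T$ and $v_T$ now refer. If $TK_1(b)\le b$, then $r\ge b/2$. Otherwise, for large $T$ and $(s,x)\in A_T$ with $s\le b$ and $x\le T/2$,
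\[
v_T(s,x)\ge b^{-2}s\big(TK_1(b)/2-b\,\nu(A_T^c)\big)\ge s/(8r).
\]
In both cases we obtain $T\bar\rho(r)\to0$. Finally, $C_T\psi_T^{\langle r\rangle}\le(s/r)\I\{s\le r,x\le T\}$. Lower semicontinuity of the variance gives Lemma \ref{sv}(iii) with $\ell=2$. \qed

\section{Proofs and further techniques}

All statements may be checked along an arbitrary sequence $T_n\to\infty$, so we work with sequences. We write $o_{\PP}(1)$ for terms that tend to zero in probability.

\subsection{Multiple integrals and CLTs}

We use the CLT for chaotic vectors of Peccati and Zheng (2010, Section 5.3). We state it for bounded local kernels, for which its technical assumptions hold automatically.

\begin{theorem}[Peccati and Zheng, 2010]\label{PZ}
For $1\le q\le d$, let $g_{n,q}$ be bounded local symmetric kernels on $Z^q$. Suppose that $q!\|g_{n,q}\|^2\to\sigma_q^2$, that $\int g_{n,q}^4\dd\nu^q\to0$, and that $\|g_{n,q}\star_r^lg_{n,q}\|\to0$ for $1\le r\le q$ and $1\le l\le r\wedge(q-1)$. Then $(I_q(g_{n,q}))_{q\le d}$ converges in law to a vector of independent $\mathscr N(0,\sigma_q^2)$ variables.
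\end{theorem}

Call a sequence of real random variables $(X_n)$ \textsl{light} if $\pi(x)=\limsup_n\PP(|X_n|>x)$ satisfies, for every $\alpha>0$,
\[
\pi(x)\le e^{-\alpha x\log x}\qquad\text{for all sufficiently large }x.
\]
A sequence converging in law to a Gaussian variable is light. By a union bound, a linear combination of light sequences is light, \textsl{whatever their dependence}. This stability is the reason for introducing the notion.

\begin{lemma}\label{suff}
Let $(f_{n,q})_n$ be regular for $1\le q\le d$, and put $G_n=\sum_qI_q(f_{n,q})$. Then $(G_n)$ is light. For constants $c_n$, one has $c_n+G_n\law\mathscr N(0,\sigma^2)$ if and only if $c_n\to0$ and $\E G_n^2\to\sigma^2$.
\end{lemma}

\textsc{Proof.} Fix $q$ and write $f_n=f_{n,q}$. Choose $\eps_n\to0$ so slowly that \eqref{L} holds with $\eps_n$ in place of $\eps$, and put
\[
g_n(z)=f_n(z)\,\I_{S_n^q}(z)\prod_{J\ne\emptyset}\I\{f_n^{[|J|]}(z_J)\le\eps_n\}.
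\]
If the sets $S_n$ of finite measure are large enough, then $\|f_n-g_n\|\to0$. So $g_n$ satisfies \eqref{C}. Also $g_n^{[j]}\le\eps_n$ for all $j$. Hence $\int g_n^4\dd\nu^q\to0$ and, for $l<r$, the Cauchy--Schwarz inequality gives
\[
\|g_n\star_r^lg_n\|^2\le\int\big(g_n^{[r-l]}\big)^4\dd\nu^{r-l}\le\eps_n^2\|g_n\|^2\to0 .
\]
By Theorem \ref{PZ}, $G_n\law\mathscr N(0,\lim\E G_n^2)$ along any subsequence on which all the norms $\|f_{n,q}\|$ converge. These norms are bounded, so every subsequence contains such a subsequence. All the assertions follow. \qed

Next let $N_1,\dots,N_d$ be independent Poisson measures with a common $\sigma$--finite intensity $\lambda$. For $g\ge0$ on $Z^r$, $r\le d$, put $S(g)=\int g\,\dd N_1\cdots\dd N_r$ and $\theta(g)=\int g\,\dd\lambda^r$. Call $g$ \textsl{admissible} if, whenever a nonempty set of its variables is fixed, its integral over the remaining ones is at most $1$. In particular $g\le1$.

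\begin{lemma}\label{mom}
Let $g$ be admissible.

\textnormal{(a)} If $0<\theta\le\theta(g)$ and $\theta<\infty$, then $\PP(S(g)\ge\theta/2)\ge\theta/(4(\theta+2^d))$.

\textnormal{(b)} If $\theta(g)\le K<\infty$, then $\E S(g)^m$ is bounded by a constant depending only on $m,d,K$.
\end{lemma}

\textsc{Proof.} Let $S_J(z)$ be obtained by fixing the variables of $g$ in $J$ at $z_J$ and integrating the others against the corresponding $N_i$, so that $S_\emptyset=S(g)$. Mecke's formula gives
\begin{equation}\label{mecke}
\E S(g)^{m+1}=\int g(z)\,\E\Big(\sum_{J\subset\{1,\dots,r\}}S_J(z)\Big)^m\lambda^r(\dd z).
\end{equation}
For (a), decrease $g$ so that $\theta(g)=\theta$. Then \eqref{mecke} gives $\E S(g)^2\le\theta(\theta+2^d)$, and the Paley--Zygmund inequality applies.

For (b), let $K\ge1$. Let $\beta_m$ be the maximum of $1$ and the supremum of $\E S(g)^m$ over admissible $g$ in at most $d$ variables with $\theta(g)\le K$. Each $S_J(z)$ is a variable of this kind or a constant in $[0,1]$. Thus $\beta_1\le K$ and $\beta_{m+1}\le K2^{dm}\beta_m$. \qed

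We also need two facts about a form $R=\sum a_{i_1\dots i_r}\epsilon_{1,i_1}\cdots\epsilon_{r,i_r}$, $r\le d$, in independent symmetric signs. Put $\gamma_m=(2m-1)!!$. Iterating Khinchine's inequality with Minkowski's inequality, and then using the Paley--Zygmund inequality, gives
\begin{equation}\label{rad}
\E R^{2m}\le\gamma_m^d\Big(\sum a^2\Big)^m,\qquad\PP\Big(R^2\ge\frac12\sum a^2\Big)\ge\frac1{4\cdot3^d}.
\end{equation}

\subsection{The structure of light sequences}

The next result is the core of the paper.

\begin{proposition}\label{top}
Let $(F_n)$ be a light sequence of $U$--statistics of degree at most $d$, with top kernels $f_n$. There are symmetric measurable sets $B_n\subset Z^d$ such that
\[
\PP\big(N^{(d)}(\I_{B_n})>0\big)\to0,
\]
the sequence $g_n=f_n\I_{B_n^c}$ is regular, and $\sup g_n^{[j]}\to0$ for $1\le j\le d$.
\end{proposition}

\textsc{Proof.} In this proof norms are taken with respect to $\lambda=2\nu/d$, which changes them only by constant factors.

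\smallskip
\textsl{Step 1: decoupling.} Let $N_i^+,N_i^-$, $1\le i\le d$, be independent Poisson measures with intensity $\nu/d$. Put $N_i=N_i^++N_i^-$ and $\xi_i=N_i^+-N_i^-$. Then $N_i$ has intensity $\lambda$, and $\xi_i$ attaches independent symmetric signs to its atoms. Write $Y(f)=\int f\,\dd\xi_1\cdots\dd\xi_d$. We have
\begin{equation}\label{pol}
d!\,Y(f_n)=\sum_{e\in\{+,-\}^d}e_1\cdots e_d\;F_n\big(N_1^{e_1}+\dots+N_d^{e_d}\big).
\end{equation}
Indeed, a tuple of atoms that avoids the $i$th summand cancels when we sum over $e_i$. Only the $d$--tuples with one atom in each summand survive.

Each measure on the right of \eqref{pol} has the law of $N$. Hence all sums converge absolutely, and $Y_n=Y(f_n)$ is light. By \eqref{rad}, applied conditionally on $N_1,\dots,N_d$, we have $\PP(Y_n^2\ge x/2)\ge c\,\PP(S(f_n^2)\ge x)$. So the sequence $S(f_n^2)$ is tight.

\smallskip
\textsl{Step 2: no atom has a large influence.} Put
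\[
R_n(z)=\int f_n(z,\cdot)\,\dd\xi_2\cdots\dd\xi_d,\qquad W_n(z)=\int f_n(z,\cdot)^2\,\dd N_2\cdots\dd N_d,
\]
so that $Y_n=\xi_1(R_n)$. Let $W_n^*$ be the supremum of $W_n$ over the atoms of $N_1$. We claim that
\begin{equation}\label{infl}
W_n^*\to0\quad\text{in probability.}
\end{equation}
Fix $\eps,\delta>0$ and let $\Lambda_n=\lambda\{|R_n|>\eps\}$. Given $\xi_2,\dots,\xi_d$, the number of atoms of $N_1$ in $\{|R_n|>\eps\}$ is Poisson with mean $\Lambda_n$. If there are at least $m$ of them, select $m$. With probability $2^{-m}$ their signs all agree with those of $R_n$. The rest of the sum $\xi_1(R_n)$ is conditionally symmetric and independent of these signs. Therefore
\[
\PP(Y_n>m\eps)\ge\PP(\Lambda_n\ge\delta)\;e^{-\delta}\frac{\delta^m}{m!}\;2^{-m-1}.
\]
Let $n\to\infty$ and then $m\to\infty$. Lightness, with $\alpha=2/\eps$, forces $\PP(\Lambda_n\ge\delta)\to0$. As $\delta$ is arbitrary,
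\[
\PP\big(N_1\{|R_n|>\eps\}>0\big)=\E(1-e^{-\Lambda_n})\to0 .
\]
On $\{W_n^*>2\eps^2\}$, select an atom $z$ of $N_1$ with $W_n(z)>2\eps^2$, using only $N_1,\dots,N_d$. By \eqref{rad}, $|R_n(z)|>\eps$ with conditional probability at least $1/(4\cdot3^d)$. This proves \eqref{infl}.

\smallskip
\textsl{Step 3: truncation.} Fix $\eps\in(0,1]$. Set $\phi_{d+1}=f_n$ and, for $j=d,d-1,\dots,1$,
\[
E_j=\Big\{z\in Z^j:\int\phi_{j+1}(z,\cdot)^2\dd\lambda^{d-j}>\eps^2\Big\},\qquad
\phi_j(z)=\phi_{j+1}(z)\prod_{|J|=j}\I\{z_J\notin E_j\}.
\]
These sets and kernels depend on $n$ and $\eps$, and they are symmetric. By downward induction, $\phi_j^{[i]}\le\eps$ everywhere for $i\ge j$.

Suppose that $N_1\otimes\dots\otimes N_j$ charges $E_j$, and select a charged point $z\in E_j$ using only $N_1,\dots,N_j$. If $j=d$, then $W_n^*>\eps^2$. If $j<d$, the function $\eps^{-2}\phi_{j+1}(z,\cdot)^2$ is admissible and has integral greater than $1$. Apply Lemma \ref{mom}(a) to $N_{j+1},\dots,N_d$ with $\theta=1$. Since $|\phi_{j+1}|\le|f_n|$, it shows that $W_n^*\ge\eps^2/2$ with conditional probability at least $1/(4(1+2^d))$. By \eqref{infl},
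\begin{equation}\label{hit}
\PP\big(N_1\otimes\dots\otimes N_j(E_j)>0\big)\to0,\qquad1\le j\le d .
\end{equation}
This holds for each fixed $\eps$, hence also for some sequence $\eps=\eps_n\to0$, which we now use.

Let $B_n$ be the set of $z\in Z^d$ such that $z_J\in E_{|J|}$ for some $J\ne\emptyset$. Then $g_n=\phi_1$, so $g_n^{[j]}\le\eps_n$ for all $j$. By \eqref{hit} and the exchangeability of the $N_i$, $\PP(Y(g_n)\ne Y_n)\to0$.

Realize $N$ as $N_1^++\dots+N_d^+$. Given $N$, its atoms are assigned to the summands independently and uniformly. Hence $\PP(N^{(j)}(\I_{E_j})>0)$ is at most $d^j$ times the probability in \eqref{hit}. Thus $\PP(N^{(d)}(\I_{B_n})>0)\to0$.

Finally, $g_n^2$ is admissible and $S(g_n^2)\le S(f_n^2)$ is tight. Lemma \ref{mom}(a) gives $\sup_n\|g_n\|<\infty$. Condition \eqref{L} holds because $g_n^{[j]}\le\eps_n$.

\smallskip
\textsl{Step 4: contractions.} By \eqref{rad} and Lemma \ref{mom}(b), every moment of $Y(g_n)$ is bounded in $n$. This sequence is light, so for each $\alpha>0$ there is $c_\alpha$ with $\limsup_n\PP(|Y(g_n)|>x)\le c_\alpha e^{-\alpha x}$ for all $x>0$. The moment bounds justify the reverse Fatou lemma, which gives
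\begin{equation}\label{up}
\limsup_n\E Y(g_n)^{2m}\le\int_0^\infty2m\,x^{2m-1}c_\alpha e^{-\alpha x}\dd x=c_\alpha(2m)!\,\alpha^{-2m}.
\end{equation}
We show that, on the other hand,
\begin{equation}\label{low}
\E Y(g_n)^{2m}\ge\gamma_m^2\,\|g_n\|_{(r)}^{2m},\qquad1\le r<d .
\end{equation}
Restricting $g_n$ to $S^d$ can only decrease the left side, by Jensen's inequality over the signs of the atoms outside $S$. The restrictions converge to $g_n$ in $L^2$ as $S\uparrow Z$. So it suffices to prove \eqref{low} for a bounded local kernel $g$.

For a bounded local $\phi$ on $Z$, the odd cumulants of $\xi_1(\phi)$ vanish and the even ones are $\int\phi^{2i}\dd\lambda\ge0$. Keeping only the pairings in the moment--cumulant formula gives $\E\xi_1(\phi)^{2m}\ge\gamma_m\|\phi\|^{2m}$. For a bounded local $\phi$ on $Z^r$, apply this conditionally on $\xi_2,\dots,\xi_r$ and use Jensen's inequality. The result is
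\begin{equation}\label{one}
\E\Big(\int\phi\,\dd\xi_1\cdots\dd\xi_r\Big)^{2m}\ge\gamma_m\|\phi\|^{2m}.
\end{equation}
Now put $\Gamma(z)=\int g(z,\cdot)\,\dd\xi_{r+1}\cdots\dd\xi_d$ for $z\in Z^r$, and let $\chi$ be a unit vector of $L^2(\lambda^r)$. Two applications of \eqref{one} give
\[
\E Y(g)^{2m}\ge\gamma_m\E\|\Gamma\|^{2m}\ge\gamma_m\E\langle\Gamma,\chi\rangle^{2m}\ge\gamma_m^2\Big\|\int g(z,\cdot)\chi(z)\lambda^r(\dd z)\Big\|^{2m}.
\]
Taking the supremum over $\chi$ proves \eqref{low}.

Since $\gamma_m^2\ge(2m-1)!$, \eqref{up} and \eqref{low} yield $\limsup_n\|g_n\|_{(r)}\le(2mc_\alpha)^{1/(2m)}/\alpha$. Let $m\to\infty$ and then $\alpha\to\infty$. We obtain $\|g_n\|_{(r)}\to0$, and \eqref{C} follows from \eqref{op}. \qed

\begin{proposition}\label{str}
If $(F_n)$ is a light sequence in $\mathscr P_d$, then
\[
F_n=c_n+\sum_{q=1}^dI_q(g_{n,q})+o_{\PP}(1),
\]
with bounded constants $c_n$ and regular sequences $(g_{n,q})_n$. In particular, every subsequence has a further subsequence that converges in law to a Gaussian variable.
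\end{proposition}

\textsc{Proof.} We use induction on $d$. A light sequence of constants is bounded, which settles $d=0$. For $d\ge1$, after a change of order $o_{\PP}(1)$ we may assume that $F_n$ is a $U$--statistic with local kernels. The kernels $g_n$ of Proposition \ref{top} are then bounded and local. Consider
\[
F_n'=F_n-N^{(d)}(f_n-g_n)-I_d(g_n).
\]
Its kernel of order $d$ vanishes, so $F_n'\in\mathscr P_{d-1}$. The second term on the right is zero with probability tending to one, and the third is light by Lemma \ref{suff}. So $(F_n')$ is light and the induction hypothesis applies. The last assertion follows from Lemma \ref{suff}. \qed

\subsection{Proof of Theorem \ref{T1}}

We first isolate an identity, in which the index $T$ is omitted.

\begin{lemma}\label{dec}
If $\bar w\in L^2(\nu^2)$, then $\int(v^2\wedge1)\dd\nu<\infty$ and, for some constant $\tau$,
\[
N(u)+N^{(2)}(\bar w)=\tau+I_2(\bar w)+I_1(\bar v)+N(v-\bar v)\quad\text{a.s.}
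\]
\end{lemma}

\textsc{Proof.} Write $N=N'+N''$, with independent summands of intensity $\nu/2$. Put $w^\circ(z)=\int\bar w(z,\cdot)\dd\nu$ and $X(z)=N''(\bar w(z,\cdot))$. Since $N'(|X|)\le N^{(2)}(|w|)<\infty$, we have $\int(|X|\wedge1)\dd\nu<\infty$ a.s. Also $\E\|X-w^\circ/2\|^2=\|\bar w\|^2/2<\infty$. Hence $\int((w^\circ)^2\wedge1)\dd\nu<\infty$. Together with $\int(|u|\wedge1)\dd\nu<\infty$, this proves the first claim, so the right side of the identity is well defined.

For a.e.\ $z$, applying $D_z$ to either side gives $u(z)+2N(\bar w(z,\cdot))$. The inequality in \eqref{LP}, applied to the arctangent of the difference of the two sides, shows that this difference is constant. \qed

Note also that
\begin{equation}\label{same}
\PP\big(N^{(2)}(w_n)\ne N^{(2)}(\bar w_n)\big)\le\nu(A_n^c)+\nu^2\big(A_n^2\cap\{|w_n|>1\}\big).
\end{equation}
Below we discard finitely many $n$ when necessary.

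\smallskip
\textsl{Sufficiency in} (A). We have $|\bar v_n|\le1$, $|\bar w_n|\le1$ and $(\bar w_n^{[1]})^2\le a_n\wedge1$. So Condition 1 implies \eqref{L} for $\bar v_n$ and $\bar w_n$. By Conditions 2 and 3, both sequences are regular. Lemma \ref{dec}, \eqref{same} and $\nu\{|v_n|>1\}\to0$ give
\begin{equation}\label{Q}
Q_n=\tau_n'+I_1(\bar v_n)+I_2(\bar w_n)+o_{\PP}(1)
\end{equation}
for some constants $\tau_n'$. Lemma \ref{suff} gives the CLT. The limit has the unique median $0$, so $\tau_n'$ can be replaced by any median of $Q_n$.

\smallskip
\textsl{Necessity in} (A). Apply Proposition \ref{top} to the light sequence $Q_n-\tau_n$, obtaining $B_n$ and $g_n=w_n\I_{B_n^c}$. Put $b_n(z)=\nu\{y:(z,y)\in B_n\}$ and $E_n=\{b_n\le1\}$. With $N',N''$ as above and $\delta>0$,
\[
\big(1-e^{-\nu\{b_n>\delta\}/2}\big)\big(1-e^{-\delta/2}\big)\le\PP\big(N'\otimes N''(B_n)>0\big)\to0 .
\]
Hence $\nu\{b_n>\delta\}\to0$. The indicator of $B_n\cap E_n^2$ is admissible for $\lambda=\nu/2$, so Lemma \ref{mom}(a) gives $\nu^2(B_n\cap E_n^2)\to0$.

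Since $a_n\le(g_n^{[1]})^2+b_n$, we get $\nu\{a_n>\eps\}\to0$ for every $\eps>0$. Since $a_n\le1$ on $A_n$,
\[
\Delta_n:=\int_{B_n\cap A_n^2}(w_n^2\wedge1)\,\dd\nu^2\le\nu^2(B_n\cap E_n^2)+2\nu(E_n^c)\to0 .
\]
Let $\eps\le1$, and let $n$ be so large that $\sup|g_n|\le\eps$. Then
\[
\nu^2\big(A_n^2\cap\{|w_n|>\eps\}\big)\le\frac{\Delta_n}{\eps^2},\qquad
\|\bar w_n-g_n\|^2\le\Delta_n+2\nu(A_n^c)\sup\big(g_n^{[1]}\big)^2 .
\]
Both bounds tend to zero. Thus $(\bar w_n)$ is regular, and Condition 2 holds.

By \eqref{same} and Lemmas \ref{suff} and \ref{dec}, suitable translates of $I_1(\bar v_n)+N(v_n-\bar v_n)$ form a light sequence in $\mathscr P_1$. By Proposition \ref{str}, every subsequence has a further subsequence with a Gaussian limit. These variables are infinitely divisible, with no Gaussian part and L\'evy measure $\nu\circ v_n^{-1}$ on $\mathbb R\setminus\{0\}$. Convergence of such laws to a Gaussian law implies that $\nu\{|v_n|>\eps\}\to0$ for all $\eps>0$ and that $\|\bar v_n\|$ has a finite limit (Kallenberg, 2002, Theorem 15.14). This completes Condition 1 and shows that $(\bar v_n)$ is regular. Now \eqref{Q} holds, and Lemma \ref{suff} gives Condition 3.

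\smallskip
\textsl{Part} (B). Condition 1 implies $1'$. Conversely, assume $1'$ and 3. Fix $\delta\in(0,1)$ and let $G_n=A_n\cap\{v_n\le\delta\}$, so that $\nu(G_n^c)\to0$. On $G_n$ we have $u_n\le\delta$ and $\int\bar w_n(z,\cdot)\dd\nu\le\delta/2$. Hence $w_n=\bar w_n\le\delta$ on $G_n^2$. It follows that
\[
\sup_{G_n}a_n\le\nu(G_n^c)+\delta^2/2,\qquad\nu^2\big(A_n^2\cap\{w_n>\delta\}\big)\le2\delta^{-2}\nu(G_n^c).
\]
Using Schur's test on $G_n^2$ and the $L^2$ norm on its complement, we also get $\|\bar w_n\|_{(1)}\le\delta/2+(2\nu(G_n^c))^{1/2}$. As $\delta$ is arbitrary, Condition 1 follows, and so does Condition 2 by \eqref{op}. \qed

\subsection{Proof of Theorem \ref{T2}}

\textsl{Part} (A). Sufficiency is contained in Lemma \ref{suff}. Conversely, let $F_n\law\mathscr N(0,1)$. Proposition \ref{str} and Lemma \ref{suff} give $G_n=\sum_qI_q(g_{n,q})$, with regular kernels, such that $F_n-G_n=o_{\PP}(1)$ and $\E G_n^2\to1$. Both $F_n$ and $G_n$ converge in law to $\mathscr N(0,1)$ together with their second moments, so their squares are uniformly integrable. Hence
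\[
\sum_qq!\|f_{n,q}-g_{n,q}\|^2=\E(F_n-G_n)^2\to0,
\]
and each $(f_{n,q})_n$ is regular.

\smallskip
\textsl{Part} (B). Let $F=M_{p,T}/\sqrt{\Var M_{p,T}}$, with kernels $u_r\ge0$ as in \eqref{U}. By \eqref{LP} and Mecke's formula, its chaos kernels are
\[
f_q(z)=\sum_{r=q}^p\binom rq\int u_r(z,\cdot)\,\dd\nu^{r-q}\ge0,\qquad f_1=\psi_T/\sqrt{\Var M_{p,T}} .
\]
They satisfy
\begin{equation}\label{dom}
\int f_q(z,\cdot)\,\dd\nu^{q-j}\le2^pf_j(z)\quad(z\in Z^j,\ 1\le j\le q),\qquad f_q(z_1,\dots,z_q)\le p^{p+1}\max_if_1(z_i).
\end{equation}
The first bound is immediate from the formula. For the second, all iterated differences of $F$ are nonnegative, so $D^q_{z_1,\dots,z_q}F\le F(N+\sum_i\delta_{z_i})-F(N)$. The polynomial $P(y)=(h(t)+y)^p-h(t)^p$ has nonnegative coefficients, so $P(\sum_{i\le q}y_i)\le q^p\sum_iP(y_i)$ for $y_i\ge0$. Thus $D^qF\le q^p\sum_iD_{z_i}F$, and we take expectations.

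For $\delta\ge0$ let $G=\{f_1\le\delta\}$ and $g_q=f_q\I_{G^q}$. By \eqref{dom}, with constants depending only on $p$,
\begin{equation}\label{tail}
\|f_q-g_q\|^2\le c\sum_{i=1}^q\int f_q(z)f_1(z_i)\,\I\{f_1(z_i)>\delta\}\,\nu^q(\dd z)\le c'\int f_1^2\,\I\{f_1>\delta\}\,\dd\nu .
\end{equation}
For $\delta=0$ we have $g_q=0$, and \eqref{tail} gives the variance bounds. Consequently \eqref{Lind} is equivalent to \eqref{L} for $f_1$, and it is necessary by Part (A).

Conversely, assume \eqref{Lind}. The right side of \eqref{tail} then tends to zero for some $\delta=\delta_T\to0$. By \eqref{dom}, $g_q\le c\delta$ and $\int g_q(z,\cdot)\dd\nu^{q-j}\le c\delta$ for $j\ge1$. Hence $g_q^{[j]}\le c\delta$ and, by Schur's test, $\|g_q\|_{(r)}\le c\delta$. So $g_q$ is regular along every sequence $T_n\to\infty$. The same is then true of $f_q$, and Part (A) gives the CLT. Only the nonnegativity of $k_z(t)$ was used. \qed

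\subsection{Proof of Theorem \ref{T3}}

Part (A) follows from Proposition \ref{str} and Lemma \ref{suff}. In Part (B), $\limsup_n\PP(|F_n|>x)\le\PP(|X|\ge x)$, so $(F_n)$ is light and Proposition \ref{str} applies. In Part (C), every linear combination of the given sequences is a light sequence in $\mathscr P_d$. By Proposition \ref{str}, every one--dimensional projection of a limit point is Gaussian. \qed

\section{Conclusions and future work}

(I) The question whether \eqref{clt} holds is reduced to explicit deterministic conditions for all quadratic functionals, and for standardized polynomial functionals of any degree. In degree three or more and without second moments, Theorem \ref{T3}(A) is an exact characterization, but it asserts the existence of the approximating kernels instead of giving them in closed form.

(II) The results are qualitative. It would be useful to bound the distance to the normal law, from above and from below, by the quantities in \eqref{L} and \eqref{C}. The description of the non--Gaussian limits of sequences in $\mathscr P_d$ is also left open.

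\begin{center}\textbf{REFERENCES}\end{center}
{\footnotesize\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

\textsc{De Blasi, P., Peccati, G.} and \textsc{Pr\"unster, I.} (2009). Asymptotics for posterior hazards. \textit{Ann. Statist.} \textbf{37}, 1906--1945.

\textsc{de Jong, P.} (1987). A central limit theorem for generalized quadratic forms. \textit{Probab. Theory Related Fields} \textbf{75}, 261--277.

\textsc{de la Pe\~na, V.H.} and \textsc{Gin\'e, E.} (1999). \textit{Decoupling: From Dependence to Independence}. Springer, New York.

\textsc{D\"obler, C.} and \textsc{Peccati, G.} (2018a). The fourth moment theorem on the Poisson space. \textit{Ann. Probab.} \textbf{46}, 1878--1916.

\textsc{D\"obler, C.} and \textsc{Peccati, G.} (2018b). Fourth moment theorems on the Poisson space: analytic statements via product formulae. \textit{Electron. Commun. Probab.} \textbf{23}, no. 91.

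\textsc{D\"obler, C., Vidotto, A.} and \textsc{Zheng, G.} (2018). Fourth moment theorems on the Poisson space in any dimension. \textit{Electron. J. Probab.} \textbf{23}, no. 36.

\textsc{Dykstra, R.L.} and \textsc{Laud, P.} (1981). A Bayesian nonparametric approach to reliability. \textit{Ann. Statist.} \textbf{9}, 356--367.

\textsc{Feller, W.} (1971). \textit{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed. Wiley, New York.

\textsc{Herry, R., Malicet, D.} and \textsc{Poly, G.} (2024). Limit distributions for polynomials with independent and identically distributed entries. arXiv:2412.06749.

\textsc{Kallenberg, O.} (2002). \textit{Foundations of Modern Probability}, 2nd ed. Springer, New York.

\textsc{Kallenberg, O.} and \textsc{Szulga, J.} (1989). Multiple integration with respect to Poisson and L\'evy processes. \textit{Probab. Theory Related Fields} \textbf{83}, 101--134.

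\textsc{Lachi\`eze-Rey, R.} and \textsc{Peccati, G.} (2013). Fine Gaussian fluctuations on the Poisson space, I: contractions, cumulants and geometric random graphs. \textit{Electron. J. Probab.} \textbf{18}, no. 32.

\textsc{Last, G.} and \textsc{Penrose, M.} (2018). \textit{Lectures on the Poisson Process}. Cambridge University Press.

\textsc{Lata\l a, R.} (2006). Estimates of moments and tails of Gaussian chaoses. \textit{Ann. Probab.} \textbf{34}, 2315--2331.

\textsc{Lata\l a, R.} and \textsc{Zinn, J.} (2000). Necessary and sufficient conditions for the strong law of large numbers for $U$-statistics. \textit{Ann. Probab.} \textbf{28}, 1908--1924.

\textsc{Lo, A.Y.} and \textsc{Weng, C.-S.} (1989). On a class of Bayesian nonparametric estimates. II. Hazard rate estimates. \textit{Ann. Inst. Statist. Math.} \textbf{41}, 227--245.

\textsc{Milesis, D.} and \textsc{Zheng, G.} (2026). Gamma approximation and Poisson--Gaussian invariance principle on Poisson chaos. arXiv:2609.02136.

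\textsc{Nualart, D.} and \textsc{Peccati, G.} (2005). Central limit theorems for sequences of multiple stochastic integrals. \textit{Ann. Probab.} \textbf{33}, 177--193.

\textsc{Peccati, G.} and \textsc{Pr\"unster, I.} (2006). Linear and quadratic functionals of random hazard rates: an asymptotic analysis. arXiv:math/0611652.

\textsc{Peccati, G., Sol\'e, J.L., Taqqu, M.S.} and \textsc{Utzet, F.} (2010). Stein's method and normal approximation of Poisson functionals. \textit{Ann. Probab.} \textbf{38}, 443--478.

\textsc{Peccati, G.} and \textsc{Taqqu, M.S.} (2008). Central limit theorems for double Poisson integrals. \textit{Bernoulli} \textbf{14}, 791--821.

\textsc{Peccati, G.} and \textsc{Tudor, C.A.} (2005). Gaussian limits for vector-valued multiple stochastic integrals. \textit{S\'eminaire de Probabilit\'es XXXVIII}, LNM \textbf{1857}, 247--262.

\textsc{Peccati, G.} and \textsc{Zheng, C.} (2010). Multi-dimensional Gaussian fluctuations on the Poisson space. \textit{Electron. J. Probab.} \textbf{15}, 1487--1527.

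\textsc{Sato, K.} (1999). \textit{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press.

\textsc{Trauthwein, T.} (2022). Quantitative CLTs on the Poisson space via Skorohod estimates and $p$-Poincar\'e inequalities. arXiv:2212.03782.

\textsc{Zheng, G.} (2026). A Kolmogorov fourth-moment bound on Poisson chaos via a martingale core. arXiv:2607.28742.

}
\end{document}
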